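\documentclass[12pt,letterpaper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}

\title[The critical Neumann problem in the three-dimensional ball]
{A short construction of sign-changing solutions for the critical
Neumann problem in the three-dimensional ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We give a short proof of a recent theorem of F.~Wu: for each
$\mu>0$, the Neumann problem for
\[
\Delta u-\mu u+u^5=0
\]
in the unit ball of $\mathbb R^3$ has infinitely many nonradial
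sign-changing solutions, with dihedral symmetries indexed by an even
integer $K$. The proof works for every even $K\geq2$. The solution
minimizes the Sobolev quotient among functions that alternate between
$K$ congruent sectors. The minimum is attained because, for $|p|=1$,
the function $|x-p|^{-2}$ is integrable over the ball but not over the
sphere. No gluing and no asymptotic expansion are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

This paper concerns nodal solutions of
\begin{equation}
\label{eq:problem}
\begin{cases}
\Delta u-\mu u+u^5=0 & \text{in }B_1,\\
\partial_\nu u=0 & \text{on }\partial B_1.
\end{cases}
\end{equation}
Here $B_1=\{x\in\mathbb R^3:|x|<1\}$, the vector $\nu$ is its exterior
normal, and $\mu$ is a fixed positive number.

Positive solutions of such problems are the subject of a conjecture of
Lin and Ni~\cite{LinNi}. In balls of dimension at least four, Wang, Wei,
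and Yan~\cite{WangWeiYan} found infinitely many of them. For
\eqref{eq:problem} with small $\mu$, on the other hand, Zhu~\cite{Zhu}
and Wei and Xu~\cite{WeiXu} showed that every positive solution is
constant. A multiplicity theorem for all $\mu$ must therefore allow
changes of sign.

Wu~\cite[Theorem~1.1]{Wu} proved such a theorem by adapting the work of
Sun, Wei, and Yang~\cite{SunWeiYang} on the Brezis--Nirenberg problem.
The solutions in~\cite{Wu} are glued from a large number $K$ of copies
of an entire nodal solution due to del Pino, Musso, Pacard, and
Pistoia~\cite{DMPP}. The argument requires the nondegeneracy theorem of
Musso and Wei~\cite{MussoWei}, an inner--outer scheme, and a fine
expansion of a reduced energy in six parameters.

There is also an older, variational line of work. Adimurthi and
Mancini~\cite{AdimurthiMancini} and X.-J.~Wang~\cite{Wang} showed, by
expanding the energy of a bubble centered on the boundary, that positive
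mean curvature brings the Sobolev quotient below the level at which
compactness fails. Clapp and Pacella~\cite{ClappPacella} combined this
expansion with an odd symmetry to find a nodal solution in a cone.
Closest to the present paper is the work of Comte and
Knaap~\cite{ComteKnaap}, who obtained infinitely many solutions of
critical Neumann problems in a ball by cutting it into angular sectors.
We have not been able to check the range of dimensions treated
in~\cite{ComteKnaap}. It may include the multiplicity assertion below,
for which we claim no priority.

We take the use of sectors and of boundary bubbles from these papers,
but none of their results. Our contribution is a complete and short
proof of Wu's theorem, in which the energy expansion is replaced by one
integration by parts, H\"older's inequality, and monotone convergence.
Beyond basic facts about Sobolev spaces, we quote only the sharp Sobolev
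inequality in $\mathbb R^3$ and linear elliptic regularity. We prove the
theorem in the following stronger form.

\begin{theorem}
\label{thm:main}
Let $\mu>0$, and let $K\geq2$ be any even integer. Then
\eqref{eq:problem} has a nonradial sign-changing solution
$u_K\in C^2(\overline{B_1})$ such that, in the coordinates
$x=(z,x_3)\in\mathbb C\times\mathbb R$,
\begin{equation}
\label{eq:symmetries}
u_K(e^{4\pi i/K}z,x_3)=u_K(e^{2\pi i/K}\overline z,x_3)
=u_K(z,-x_3)=u_K(z,x_3).
\end{equation}
Moreover, $\int_{B_1}u_K^6\geq c_\mu K$, where $c_\mu>0$ depends only
on $\mu$. Hence infinitely many of the solutions $u_K$ are distinct.
\end{theorem}

Thus \cite[Theorem~1.1]{Wu} holds with $K_0(\mu)=2$. Our solutions
satisfy $u_K(e^{2\pi i/K}z,x_3)=-u_K(z,x_3)$ in addition. They are not
the ones constructed in~\cite{Wu}, and we do not recover the asymptotic
description of those given in \cite[Theorem~2.2]{Wu}.

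Section~\ref{sec:outline} reduces the theorem to a minimization problem,
which is solved in Section~\ref{sec:minimization}. We conclude in
Section~\ref{sec:existence}. The appendix contains the standard
regularity argument.

\section{Outline of the proof}
\label{sec:outline}

Fix $\mu>0$ and an even integer $K\geq2$. We write $|u|_6$ for the norm
of $L^6(B_1)$, and equip $H^1(B_1)$ with
\[
\langle u,\varphi\rangle
=\int_{B_1}(\nabla u\cdot\nabla\varphi+\mu u\varphi),
\qquad \|u\|^2=\langle u,u\rangle.
\]
A weak solution of \eqref{eq:problem} is a function $u\in H^1(B_1)$ with
$\langle u,\varphi\rangle=\int_{B_1}u^5\varphi$ for all
$\varphi\in H^1(B_1)$.

The only profile we need is the standard bubble
\begin{equation}
\label{eq:bubble}
U(x)=(\eps^2+|x-p|^2)^{-1/2},\qquad \eps>0,\quad p\in\mathbb R^3.
\end{equation}

\begin{lemma}[Aubin~\cite{Aubin}, Talenti~\cite{Talenti}]
\label{lem:profile}
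There is a constant $\mathcal S>0$ such that
\begin{equation}
\label{eq:sobolev}
\mathcal S\Bigl(\int_{\mathbb R^3}f^6\Bigr)^{1/3}
\leq\int_{\mathbb R^3}|\nabla f|^2
\end{equation}
whenever $f\in L^6(\mathbb R^3)$ and $\nabla f\in L^2(\mathbb R^3)$,
with equality for $f=U$.
\end{lemma}

Differentiating \eqref{eq:bubble} gives the first two of the identities
\begin{equation}
\label{eq:bubble-identities}
\nabla U=-U^3\,(x-p),\qquad -\Delta U=3\eps^2U^5,\qquad
\mathcal S=3\eps^2\Bigl(\int_{\mathbb R^3}U^6\Bigr)^{2/3}.
\end{equation}
The third follows on multiplying the second by $U$, integrating, and
using the equality case of \eqref{eq:sobolev}.

Next we specify the symmetries. Let $G\subset O(3)$ be the finite group
generated by
\[
R(z,x_3)=(e^{2\pi i/K}z,x_3),\quad
S(z,x_3)=(e^{2\pi i/K}\overline z,x_3),\quad
T(z,x_3)=(z,-x_3).
\]
The polynomial $P=\operatorname{Im}(z^{K/2})$ satisfies $P\circ R=-P$
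and $P\circ S=P\circ T=P$. So the formula $P\circ g=\chi(g)P$ defines a
homomorphism $\chi:G\to\{\pm1\}$. We use the closed subspace
\begin{align*}
\mathcal X_K
&=\{u\in H^1(B_1):u\circ R=-u,\ u\circ S=u\circ T=u\}\\
&=\{u\in H^1(B_1):u\circ g=\chi(g)u\text{ for all }g\in G\}.
\end{align*}
The average
\[
\Pi u=\frac1{|G|}\sum_{g\in G}\chi(g)\,u\circ g
\]
is a bounded projection of $H^1(B_1)$ onto $\mathcal X_K$ that preserves
$C^\infty(\overline{B_1})$. In particular, smooth functions are dense in
$\mathcal X_K$. We also introduce the open wedge
\[
W=\{(z,x_3)\in\mathbb R^3:z\neq0,\ 0<\arg z<2\pi/K\}.
\]
The wedges $R^jW$, $0\leq j<K$, are disjoint and cover $\mathbb R^3$ up
to a null set.

The solution comes from the minimization problem
\begin{equation}
\label{eq:minimum}
m_K=\inf\{\|v\|^2:v\in\mathcal X_K,\ |v|_6=1\}.
\end{equation}
Note that $m_K>0$, since $H^1(B_1)$ embeds in $L^6(B_1)$.

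\begin{theorem}
\label{thm:attained}
The infimum \eqref{eq:minimum} is attained.
\end{theorem}

A minimizer solves the equation in the whole ball. This is a case of
Palais' principle of symmetric criticality~\cite{Palais}, which we check
directly.

\begin{proposition}
\label{prop:criticality}
If $v$ attains \eqref{eq:minimum}, then $m_K^{1/4}v$ is a weak solution
of \eqref{eq:problem}.
\end{proposition}

\begin{proof}
For $\varphi\in H^1(B_1)$, put
$\ell(\varphi)=\langle v,\varphi\rangle-m_K\int_{B_1}v^5\varphi$.
The function $w\mapsto\|w\|^2-m_K|w|_6^2$ on $\mathcal X_K$ has a minimum
at $v$, so $\ell$ vanishes on $\mathcal X_K$. Both $v$ and $v^5$ are
multiplied by $\chi(g)$ under composition with $g\in G$. A change of
variables therefore gives $\ell(\varphi\circ g)=\chi(g)\ell(\varphi)$.
Hence $\ell(\varphi)=\ell(\Pi\varphi)=0$ for every $\varphi\in H^1(B_1)$.
Multiplying this identity by $m_K^{1/4}$ proves the claim.
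\end{proof}

To prove Theorem~\ref{thm:attained}, we compare $m_K$ with
\[
\Lambda_K=(K/2)^{2/3}\mathcal S,
\]
which is the Sobolev quotient of $K$ half-bubbles. We show that loss of
compactness in $\mathcal X_K$ costs at least $\Lambda_K$, and that
$m_K<\Lambda_K$.

\section{Constrained minimization}
\label{sec:minimization}

\subsection{The Sobolev Inequality}
The first lemma is a symmetric version of the sharp Sobolev inequality
with a boundary term; compare Cherrier~\cite{Cherrier} and
Escobar~\cite{Escobar}.

\begin{lemma}
\label{lem:lower}
Every $u\in\mathcal X_K$ satisfies
\begin{equation}
\label{eq:lower}
\Lambda_K|u|_6^2
\leq\int_{B_1}|\nabla u|^2+\frac12\int_{\partial B_1}u^2.
\end{equation}
\end{lemma}

\begin{proof}
By density we may assume that $u\in C^\infty(\overline{B_1})$. Extend $u$
to a locally Lipschitz function $\widetilde u$ on $\mathbb R^3$ by the
Kelvin transform,
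\[
\widetilde u(\omega/s)=s\,u(s\omega),
\qquad 0<s\leq1,\quad \omega\in\mathbb S^2.
\]
At the point $x=\omega/s$ we have $dx=s^{-4}\,ds\,d\omega$ and
\[
s^{-4}|\nabla\widetilde u|^2
=(u+s\,\partial_su)^2+|\nabla_\omega u|^2
=s^2|\nabla u|^2+\partial_s(su^2),
\]
where $u$ is evaluated at $s\omega$. Integrating in $s$ and $\omega$, and
adding the contribution of $B_1$, we find
\[
\int_{\mathbb R^3}|\nabla\widetilde u|^2
=2\int_{B_1}|\nabla u|^2+\int_{\partial B_1}u^2,
\qquad
\int_{\mathbb R^3}\widetilde u^6=2\int_{B_1}u^6.
\]

The function $\widetilde u$ has the symmetries of $u$. Since
$SR(z,x_3)=(\overline z,x_3)$ and $\chi(SR)=-1$, it vanishes on the plane
$\{\operatorname{Im}z=0\}$. It then vanishes on the image of this plane
under $R$ as well, and hence on $\partial W$. Thus
$f=\widetilde u\,\mathbf 1_W$ is locally Lipschitz, and it carries the
fraction $1/K$ of each of the two integrals above. Inequality
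\eqref{eq:sobolev} for $f$ reads
\[
\mathcal S\Bigl(\frac2K\int_{B_1}u^6\Bigr)^{1/3}
\leq\frac2K\Bigl(\int_{B_1}|\nabla u|^2
+\frac12\int_{\partial B_1}u^2\Bigr),
\]
which is \eqref{eq:lower}.
\end{proof}

\subsection{The Test Function}
The next lemma takes the place of the expansions
in~\cite{AdimurthiMancini,Wang}.

\begin{lemma}
\label{lem:strict}
We have $m_K<\Lambda_K$.
\end{lemma}

\begin{proof}
The point $p=(e^{i\pi/K},0)$ lies in $W\cap\partial B_1$ and is fixed by
$S$ and $T$. Fix $\eta\in C_c^\infty(W)$, radial about $p$ and equal to
$1$ near $p$. Let $U$ be the bubble \eqref{eq:bubble} centered at $p$,
and put $\psi=\eta U$.

For $|x|=1$ we have $(x-p)\cdot x=\frac12|x-p|^2$, so
$\partial_\nu U=-\frac12|x-p|^2U^3$ on $\partial B_1$. We integrate
\[
|\nabla\psi|^2=U^2|\nabla\eta|^2+\nabla U\cdot\nabla(\eta^2U)
\]
over $B_1$ and apply Green's formula to the last term. By
\eqref{eq:bubble-identities}, this gives
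\begin{equation}
\label{eq:identity}
\|\psi\|^2=3\eps^2\int_{B_1}U^4\psi^2
+\int_{B_1}(|\nabla\eta|^2+\mu\eta^2)U^2
-\frac12\int_{\partial B_1}\eta^2|x-p|^2U^4.
\end{equation}
The ball lies on one side of its tangent plane at $p$, so
$\int_{B_1}U^6\leq\frac12\int_{\mathbb R^3}U^6$. H\"older's inequality
and \eqref{eq:bubble-identities} then yield
\[
3\eps^2\int_{B_1}U^4\psi^2
\leq3\eps^2\Bigl(\int_{B_1}U^6\Bigr)^{2/3}|\psi|_6^2
\leq2^{-2/3}\mathcal S\,|\psi|_6^2.
\]
Inserting this and $U\leq|x-p|^{-1}$ in \eqref{eq:identity}, we obtain
\[
\|\psi\|^2-2^{-2/3}\mathcal S\,|\psi|_6^2
\leq\int_{B_1}\frac{|\nabla\eta|^2+\mu\eta^2}{|x-p|^2}
-\frac12\int_{\partial B_1}
\frac{\eta^2|x-p|^2}{(\eps^2+|x-p|^2)^2}.
\]
The first integral on the right is finite and does not depend on $\eps$.
As $\eps\downarrow0$, the second increases to
$\int_{\partial B_1}\eta^2|x-p|^{-2}$, which is infinite because the
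sphere is two-dimensional. We can therefore fix $\eps$ so that
$\|\psi\|^2<2^{-2/3}\mathcal S\,|\psi|_6^2$.

Now set
\[
\Psi=\sum_{j=0}^{K-1}(-1)^j\,\psi\circ R^j.
\]
Since $K$ is even and $R^K=I$, we have $\Psi\circ R=-\Psi$. Since
$\psi\circ S=\psi\circ T=\psi$, $R^jS=SR^{-j}$ and $R^jT=TR^j$, we also
have $\Psi\circ S=\Psi\circ T=\Psi$. So $\Psi\in\mathcal X_K$. The $K$
summands have disjoint supports, and consequently
\[
m_K\leq\frac{\|\Psi\|^2}{|\Psi|_6^2}
=K^{2/3}\frac{\|\psi\|^2}{|\psi|_6^2}<\Lambda_K.\qedhere
\]
\end{proof}

\subsection{The Minimizing Sequence}
We finish with the splitting argument of Brezis and
Lieb~\cite{BrezisLieb}, in the form used by Brezis and
Nirenberg~\cite{BrezisNirenberg}.

\begin{proof}[Proof of Theorem~\ref{thm:attained}]
Let $(v_n)$ be a minimizing sequence for \eqref{eq:minimum}. The
embedding of $H^1(B_1)$ in $L^2(B_1)$ and the trace map into
$L^2(\partial B_1)$ are compact. After passing to a subsequence, there is
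thus $v\in\mathcal X_K$ such that $w_n=v_n-v$ tends to zero weakly in
$H^1(B_1)$, almost everywhere in $B_1$, and strongly in
$L^2(\partial B_1)$. Put $t=\int_{B_1}v^6$. By Fatou's lemma,
$t\in[0,1]$.

For $1\leq k\leq5$, the functions $w_n^k$ are bounded in $L^{6/k}(B_1)$
and tend to zero almost everywhere, hence weakly in that space. The mixed
terms $\int_{B_1}w_n^kv^{6-k}$ in $\int_{B_1}(v+w_n)^6=1$ therefore tend
to zero. Since also $\langle v,w_n\rangle\to0$, we have
\[
\int_{B_1}w_n^6\to1-t,\qquad \|w_n\|^2\to m_K-\|v\|^2.
\]
Apply Lemma~\ref{lem:lower} to $w_n\in\mathcal X_K$ and let $n\to\infty$.
The boundary term disappears, and we get
$\Lambda_K(1-t)^{1/3}\leq m_K-\|v\|^2$. Moreover,
$\|v\|^2\geq m_Kt^{1/3}$ by the definition of $m_K$. Hence
\[
m_K\geq m_Kt^{1/3}+\Lambda_K(1-t)^{1/3}\geq m_Kt+\Lambda_K(1-t).
\]
By Lemma~\ref{lem:strict}, this forces $t=1$. Thus $|v|_6=1$ and
$\|v\|^2\leq m_K$, so $v$ is a minimizer.
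\end{proof}

\section{Proof of the Main Result}
\label{sec:existence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a minimizer $v$ from Theorem~\ref{thm:attained} and put
$u_K=m_K^{1/4}v$. By Proposition~\ref{prop:criticality} and
Lemma~\ref{lem:regularity} below, $u_K$ is a nonzero solution of
\eqref{eq:problem} in $C^2(\overline{B_1})$.

As an element of $\mathcal X_K$, the function $u_K$ is invariant under
$R^2$, $S$ and $T$. This is \eqref{eq:symmetries}. If $u_K(x)\neq0$, then
$u_K(Rx)=-u_K(x)$ has the opposite sign, while $|Rx|=|x|$. So $u_K$
changes sign and is not radial.

By the trace inequality, the right-hand side of \eqref{eq:lower} is at
most $C_\mu\|u\|^2$, with $C_\mu$ independent of $K$. Therefore
$m_K\geq\Lambda_K/C_\mu$, and
\[
\int_{B_1}u_K^6=m_K^{3/2}
\geq\frac K2\Bigl(\frac{\mathcal S}{C_\mu}\Bigr)^{3/2}.
\]
This is the asserted lower bound. It tends to infinity with $K$, so the
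family $(u_K)$ contains infinitely many distinct solutions.
\end{proof}

\appendix
\section{Regularity of Weak Solutions}
\label{app:regularity}

We use two facts about the unique weak solution $w\in H^1(B_1)$ of the
linear problem
\[
-\Delta w+\mu w=f\quad\text{in }B_1,\qquad
\partial_\nu w=0\quad\text{on }\partial B_1.
\]
If $f\in L^q(B_1)$ with $2\leq q<\infty$, then $w\in W^{2,q}(B_1)$
\cite[Theorem~2.4.2.7]{Grisvard}. If
$f\in C^{0,\alpha}(\overline{B_1})$ with $0<\alpha<1$, then $w$ is a
classical solution in $C^{2,\alpha}(\overline{B_1})$
\cite[Theorem~6.31]{GilbargTrudinger}. One step of the truncation
argument of Brezis and Kato~\cite{BrezisKato} makes these facts
applicable.

\begin{lemma}
\label{lem:regularity}
Every weak solution $u$ of \eqref{eq:problem} belongs to
$C^2(\overline{B_1})$ and is a classical solution.
\end{lemma}

\begin{proof}
For $L>0$, let $\tau=\min\{|u|,L\}$. The functions $h=u\tau^2$ and
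$\varphi=u\tau^4$ belong to $H^1(B_1)$, and $u\varphi=h^2$. On
$\{|u|<L\}$ we have $|\nabla h|^2=9u^4|\nabla u|^2$ and
$\nabla u\cdot\nabla\varphi=5u^4|\nabla u|^2$. Almost everywhere on
$\{|u|\geq L\}$, both quantities equal $L^4|\nabla u|^2$. Hence
\[
\|h\|^2\leq2\langle u,\varphi\rangle=2\int_{B_1}u^4h^2.
\]
We split the last integral at $|u|=M$ and use $|h|\leq|u|^3$ where
$|u|\leq M$. The Sobolev and H\"older inequalities give
\[
|h|_6^2\leq CM^{10}
+C\Bigl(\int_{\{|u|>M\}}u^6\Bigr)^{2/3}|h|_6^2,
\]
where $C$ depends only on $\mu$. Choose $M$, independently of $L$, so
that the coefficient of $|h|_6^2$ on the right is at most $1/2$. Then
$|h|_6^2\leq2CM^{10}$, and letting $L\to\infty$ shows that
$u\in L^{18}(B_1)$.

Thus $u^5\in L^{18/5}(B_1)$, and the first linear fact gives
$u\in W^{2,18/5}(B_1)\subset C^1(\overline{B_1})$, since $18/5>3$. Now
$u^5$ is Lipschitz on $\overline{B_1}$, and the second linear fact
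completes the proof.
\end{proof}

\end{document}
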